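\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bk}{\mathbf k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{{\mathrm{loc}}}

\begin{document}

\title{\bf Potentials asymptotically homogeneous of degree $-2$: optimal decay conditions and a secular equation for the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
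\maketitle

\begin{abstract}
Let $L=\Delta+V$ on $\R^d$, $d\ge2$, with $V=r^{-2}(P(\omega)+t(r,\omega))$ near infinity. Hassell and Marshall found the number of eigenvalues of $L$ below $-E$ up to a bounded error, assuming that $t$ decays like a sufficiently high power of $1/\log r$. We find necessary and sufficient conditions on a majorant of $t$ for their formula to hold, and under the same conditions we determine the error. If $-E_m$ is the $m$th eigenvalue, then $\log E_m^{-1}$ is given up to $o(1)$ by the consecutive zeros of
\[
\det\big(I-S\diag(e^{ik_1\lambda},\dots,e^{ik_n\lambda})\big),
\]
where $-k_j^2$ are the negative eigenvalues of $\Delta_{S^{d-1}}+P+(d-2)^2/4$ and $S$ is a unitary matrix. For $n=1$ the eigenvalues are therefore asymptotic to a geometric progression. For $n=2$ it can happen that no subsequence is. Our main tool is an oscillation theorem which needs no rate of decay of $t$.
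\end{abstract}

\section{Introduction}

Let $L=\Delta+V$ act on $L^2(\R^d)$, $d\ge2$, where $\Delta\ge0$ is the Laplacian and $V$ is real, bounded and tends to zero at infinity. The negative spectrum of $L$ consists of eigenvalues $-E_1\le-E_2\le\cdots$, repeated according to multiplicity. Let $N(E)$ be the number of them below $-E$. Decay of order $|x|^{-2}$ is the borderline between finite and infinite negative spectrum, and this paper concerns that borderline. Write $x=r\omega$ with $\omega\in\Sp=S^{d-1}$. We assume throughout that $V=r^{-2}(P(\omega)+t(r,\omega))$ for $r\ge1$, where $P$ and $t$ are real, bounded and measurable, and that
\begin{equation}\label{H}
\int_{R<|x|<2R}|t|\,|x|^{-d}\,dx\to0\quad\text{as }R\to\infty .
\end{equation}
This holds in particular if $t\to0$.

Let $a_1<a_2\le\cdots$ be the eigenvalues of $A=\Delta_\Sp+P+(d-2)^2/4$, with real orthonormal eigenfunctions $\phi_j$. Put
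\[
n=\#\{a_j<0\},\quad p=\#\{a_j\le0\},\quad k_j=\sqrt{-a_j}\ \ (j\le p),\quad \kappa=\sum_{j\le n} k_j .
\]
Kirsch and Simon \cite{KS} found the leading term of $N(E)$ for constant $P$. Hassell and Marshall \cite{HM} proved for general $P$ and $d\ge3$ that
\begin{equation}\label{HM}
N(E)=\frac{\kappa}{2\pi}\log E^{-1}+O(1),\qquad E\to0,
\end{equation}
provided $t=O((\log r)^{-1-\epsilon})$ if $p=n$, and $t=O((\log r)^{-2-\epsilon})$ if $p>n$. They also showed that $E_m$ is asymptotic to a geometric progression when $d=3$, $p=n=1$, $V$ is smooth and $t$ has compact support. Related counting laws have since been proved for discrete operators \cite{DT}, for dipoles in graphene \cite{RS} and for oscillating potentials \cite{Ra,Re}. Skibsted and Wang \cite{SW} analysed the resolvent and the phase shifts at low energy for radial tails. We know of no improvement of the two theorems of \cite{HM} for general $P$ and $t$.

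Our first result weakens the hypothesis and identifies the bounded term in \eqref{HM}.

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{L1}
\int_{|x|>1}|t|\,|x|^{-d}\,dx<\infty .
\end{equation}
Then either \eqref{HM} holds, or $p>n$ and $N(E)-\frac\kappa{2\pi}\log E^{-1}\to+\infty$.

If \eqref{HM} holds and $n\ge1$, there are a symmetric unitary $n\times n$ matrix $S$ and an integer $m_0$ such that
\begin{equation}\label{law}
\log E_m^{-1}=\lambda_{m+m_0}+o(1),\qquad m\to\infty,
\end{equation}
where $\lambda_1\le\lambda_2\le\cdots$ are the positive zeros, with multiplicity, of
\begin{equation}\label{sec}
\det\big(I-S\diag(e^{ik_1\lambda},\dots,e^{ik_n\lambda})\big).
\end{equation}
Moreover $\limsup_{E\to0}|N(E)-\frac\kappa{2\pi}\log E^{-1}-b|\le n/2$ for some constant $b$. If $n=1$, then $E_me^{2\pi m/k_1}$ has a positive limit.
\end{theorem}

No assumption is made about eigenvalues or resonances of $L$ at zero. The next theorem says exactly how large $t$ may be.

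\begin{theorem}\label{T2}
Fix $P$, and let $\tau\ge0$ be bounded and tend to zero as $r\to\infty$.

(i) Suppose $p=n\ge1$ and that $\tau=\tau(r,\omega)$ is nonincreasing in $r$. Then \eqref{HM} holds for every $V$ with $|t|\le\tau$ if and only if $\int_{|x|>1}\tau\,|x|^{-d}dx<\infty$.

(ii) Suppose $p>n$ and $\tau=\tau(r)$. Then \eqref{HM} holds for every $V$ with $|t|\le\tau$ if and only if the nonzero solutions of $g''(s)+\tau(e^s)g(s)=0$ have finitely many zeros on $(0,\infty)$.

In both cases, if the condition on $\tau$ holds and $n\ge1$, then \eqref{law} holds for every $V$ with $|t|\le\tau$.
\end{theorem}

\begin{remark}
By (ii), the bound $O((\log r)^{-2-\epsilon})$ of \cite{HM} can be replaced by $|t|\le\frac14(\log r)^{-2}$ for large $r$, and the constant $\frac14$ is sharp. This constant is familiar from Hardy's inequality as the limit for finiteness of the spectrum when $P=-(d-2)^2/4$; see \cite{Re}. For $p>n$ we do not classify majorants that depend on $\omega$.
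\end{remark}

These results rest on a theorem which assumes only \eqref{H}. To state it, let $\cN$ be the space of solutions of $Lu=0$ such that $r^{(d-2)/2}u=O(r^\delta)$ at infinity for all $\delta>0$. Let $\cR$ be the subspace where $r^{(d-2)/2}u=O(r^{-\delta})$ for some $\delta>0$. We shall see that $\cN=\cZ\oplus\cR$, where $\cZ$ has a basis of $p$ real functions; we fix such a $\cZ$. Let $\bk=\diag(k_1,\dots,k_p)$, let $Q$ be the orthogonal projection onto $\ker\bk$, and let $D=\bk+Q$. Put
\[
c_j=\log2+\frac{\arg\Gamma(1+ik_j)}{k_j}\quad(j\le n),\qquad c_j=\log2+\Gamma'(1)\quad(n<j\le p).
\]
For $u\in\cZ$ and $j\le p$ define $y_j(s)=e^{(d-2)s/2}\int_\Sp u(e^s\omega)\phi_j(\omega)\,d\omega$ and
\begin{equation}\label{zeta}
\zeta_j^\pm(T)=D_{jj}^{-1/2}y_j'(T+c_j)\pm iD_{jj}^{1/2}y_j(T+c_j).
\end{equation}
For large $T$ there is a unique matrix $U(T)$ with $\zeta^+(T)=U(T)\zeta^-(T)$ for all $u\in\cZ$, and it is asymptotically unitary (Lemma~\ref{pruefer}).

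\begin{theorem}\label{T3}
Assume only \eqref{H}. If $p=0$, then $N(E)$ is bounded. If $p\ge1$, the following hold.

(i) There are continuous branches $\theta_1(T),\dots,\theta_p(T)$ of the arguments of the eigenvalues of $U(T)$ such that, for each $\epsilon>0$ and all large $T$,
\begin{equation}\label{osc}
\sum_{j=1}^p\Big\lfloor\frac{\theta_j(T)}{2\pi}-\epsilon\Big\rfloor\le N(e^{-2T})\le\sum_{j=1}^p\Big\lfloor\frac{\theta_j(T)}{2\pi}+\epsilon\Big\rfloor .
\end{equation}

(ii) For each $\epsilon>0$ there is $C$ such that every normalized eigenfunction with eigenvalue $-E<0$ has mass at least $1-\epsilon$ in $C^{-1}\le\sqrt E\,r\le C$. If $p=n=1$, then $E_{m+1}/E_m\to e^{-2\pi/k_1}$.

(iii) Let $p=n$ and $q(s)=t(e^s,\cdot)$. Let $q_1:[0,\infty)\to L^\infty(\Sp;\R)$ be any bounded $C^1$ function with $\|q_1(s)\|_{L^1(\Sp)}\to0$, and put $e(s)=\|q_1'(s)\|_{L^1(\Sp)}+\|q(s)-q_1(s)\|_{L^1(\Sp)}$. Then
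\begin{equation}\label{weyl}
N(e^{-2T})=\frac1\pi\int_0^T\tr\big(A+q_1(s)\big)_-^{1/2}\,ds+O\Big(1+\int_0^Te(s)\,ds\Big).
\end{equation}
\end{theorem}

The proof of \eqref{HM} in \cite{HM} compares $L$ with separable operators, which loses a bounded number of eigenvalues. We instead rescale $L$ to the length $E^{-1/2}$ and show that the rescaled spectra converge, with multiplicities, to the spectrum of a model determined by $U$. One inequality comes from approximate eigenfunctions. As in \cite{HM}, they join a solution at zero energy to a Macdonald function. The other comes from a compactness argument, where the main difficulty is that eigenfunctions might concentrate at smaller scales along elements of $\cR$. We exclude this using their orthogonality to $\cR$. Theorem~\ref{T1} then follows from a Riccati equation for $U$, in which the kernel of $A$ contributes a term of one sign.

The matrix $U$ is a version of Atkinson's matrix Pr\"ufer variable \cite{At}. Determinantal quantization conditions are familiar in physics from multichannel quantum defect theory (see for instance \cite{GRF}). Functions of the form \eqref{sec} are also the secular determinants of quantum graphs \cite{KoS}, whose zeros were studied by Kurasov and Sarnak \cite{KuS}.

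The last section contains examples. In particular, the geometric law of \cite{HM} does not extend to $n=2$ as a union of progressions, even for smooth $V$ with $t$ of compact support.

\section{Solutions at zero energy}

Put $s=\log r$, and identify a function $u$ on $\R^d$ with the function $v=r^{(d-2)/2}u$ on the cylinder $\R\times\Sp$. Then
\[
L=e^{-2s}\cL,\qquad \cL=\cL_0+q,\qquad\cL_0=-\partial_s^2+A,\qquad q=r^2V-P.
\]
The function $q$ is bounded and equals $t$ for $s\ge0$. We write $\|v\|^2=\iint e^{2s}|v|^2\,ds\,d\omega$ for the square of the norm in $L^2(\R^d)$. The norms labelled $L^2$ and $H^2$ refer to $ds\,d\omega$, and $\|\cdot\|_m$ is the norm of $L^m(\Sp)$. Interior elliptic estimates for bounded potentials \cite[Chapters 8, 9]{GT} are used freely. In particular, the $\phi_j$ are bounded, and local $L^2$ bounds for solutions imply local $C^{1,\alpha}$ bounds.

Write $v=y+z$, where $y(s)$ is the projection of $v(s)$ on the span of $\phi_1,\dots,\phi_p$, which we identify with $\C^p$. Put $\xi=(y,y')$. We call a function $y:\R\to\C^p$ \emph{free} if $y''+\bk^2y=0$. Let $\nu_j=\sqrt{a_j}$ for $j>p$, and $\nu=\nu_{p+1}$. For a weight $h(s)$, let $[v]_h$ be the sum of the $L^2$ norms of $hv$, $h\nabla v$ and $h\nabla^2v$.

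\begin{lemma}\label{apriori}
Let $0<\delta<\nu$ and $h_R=e^{-\delta|s-R|}$. There are $s_0>0$ and $C$, independent of $R$, such that for $v$ supported in $s\ge s_0$,
\[
[v]_h\le C\|h\cL v\|_{L^2}\quad(h=e^{\pm\delta s}),\qquad [v]_{h_R}\le C\big(\|h_R\cL v\|_{L^2}+|\xi(R)|\big),
\]
whenever the left side is finite.
\end{lemma}

\begin{proof}
Consider first $\cL_0v=f$ on the whole cylinder. The part $z$ is obtained from $f$ by convolution with
\begin{equation}\label{green}
G(s)=\tfrac12A^{-1/2}e^{-|s|\sqrt A}\quad\text{on }\{\phi_1,\dots,\phi_p\}^\perp,
\end{equation}
which has norm $O(e^{-\nu|s|})$. The part $y$ is given by variation of constants, with a kernel that is $O(1+|s-s'|)$. We integrate from $\pm\infty$ if $h=e^{\pm\delta s}$, and from $R$ if $h=h_R$. Schur's test and elliptic estimates give both inequalities for $\cL_0$. They also show that $\cL_0:e^{\pm\delta s}H^2\to e^{\pm\delta s}L^2$ is invertible.

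On a block $B=[R,R+1]\times\Sp$, the H\"older and Sobolev inequalities give $\|qv\|_{L^2(B)}\le C\|q\|_{L^m(B)}\|v\|_{H^2(B)}$ for some finite $m$. Since $q$ is bounded, \eqref{H} implies $\|q\|_{L^m(B)}\to0$ as $R\to\infty$. So $qv$ can be absorbed if $s_0$ is large.
\end{proof}

Let $\cX_\beta$ be the space of functions in $H^2_\loc(\R^d)$ with $e^{-\beta s}v\in H^2(s>0)$. Let $\cY_\beta$ be the space of functions in $L^2_\loc(\R^d)$ with $e^{(2-\beta)s}v\in L^2(s>0)$. Their norms include the $H^2$, respectively $L^2$, norm on the ball $r<2$. Let $\cN_\beta$ be the kernel of $L:\cX_\beta\to\cY_\beta$. The next lemma is a case of the relative index theorem \cite{Me}, used in the same way in \cite[Proposition 1]{HM}. We give a proof because our coefficients are rough.

\begin{lemma}\label{index}
For $0<\delta<\nu$ the maps $L:\cX_{\pm\delta}\to\cY_{\pm\delta}$ are Fredholm. Moreover $\cN_\delta=\cN$, $\cN_{-\delta}=\cR$ and $\dim\cN/\cR=p$.
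\end{lemma}

\begin{proof}
Let $\beta=\pm\delta$. Lemma~\ref{apriori} and a cutoff bound the $\cX_\beta$ norm of $v$ by the $\cY_\beta$ norm of $Lv$ plus the $L^2$ norm of $v$ on a fixed ball. Hence $L$ has finite dimensional kernel and closed range. By elliptic regularity, the annihilator of the range under the pairing of $L^2(\R^d)$ is $\cN_{-\beta}$. Thus the indices satisfy
\[
\ind_\delta=\dim\cN_\delta-\dim\cN_{-\delta}=-\ind_{-\delta}.
\]

Multiplication by $r^{-2}t1_{r>1}$ is compact from $\cX_\beta$ to $\cY_\beta$, by the block estimate above and Rellich's theorem. So we may compute the index with $t=0$. In that case let $\cX'=\{v\in\cX_\delta:Lv\in\cY_{-\delta}\}$. The two inverses of $\cL_0$, applied to the same function, differ by a free function. Hence $\cX'$ is the direct sum of $\cX_{-\delta}$ and a $2p$-dimensional space of free functions cut off to $s>0$. So $L:\cX'\to\cY_{-\delta}$ has index $\ind_{-\delta}+2p$. Its kernel is $\cN_\delta$ and its range is the annihilator of $\cN_{-\delta}$, so its index is also $\ind_\delta$. Therefore $\ind_\delta=p$.

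Finally, $\cN_\delta$ increases with $\delta$ and $\cN_{-\delta}$ decreases, while the difference of their dimensions is constant. So neither depends on $\delta$, and elliptic estimates identify them with $\cN$ and $\cR$.
\end{proof}

Both spaces are invariant under conjugation, so $\cZ$ exists. From now on fix $0<\delta<\frac12\min(1,\nu)$. Applying Lemma~\ref{apriori} to $\rho\in\cR$, cut off between $R+\frac13$ and $R+\frac23$, gives
\begin{equation}\label{res}
\|e^{\delta(s-R)}\rho\|_{L^2(s>R+1)}\le C\|\rho\|_{L^2(R<s<R+1)},\qquad R\ge s_0.
\end{equation}
Put
\[
\gamma(s)=\|q(s)\|_1,\qquad\eta(R)=e^{-\delta R}+\int_0^\infty e^{-\delta|s-R|}\gamma(s)\,ds .
\]
By \eqref{H}, $\eta(R)\to0$.

\begin{lemma}\label{structure}
For all large $R$, all $v\in\cZ$ and all $(s,\omega)$,
\begin{gather}
|v(s,\omega)|+|v'(s,\omega)|\le Ce^{\delta|s-R|}|\xi(R)|,\label{Z1}\\
\|z(R)\|_2^2+\|z'(R)\|_2^2\le C\eta(R)|\xi(R)|^2.\label{Z2}
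\end{gather}
\end{lemma}

\begin{proof}
Fix a norm $|\cdot|_\cZ$ on the finite dimensional space $\cZ$. Cutting off $v$ near $s_0$ and using Lemma~\ref{apriori}, we obtain
\begin{equation}\label{pre}
[v]_{h_R}\le C\big(|\xi(R)|+e^{-\delta R}|v|_\cZ\big),
\end{equation}
where the norm on the left is taken over $s>0$. We claim that $|v|_\cZ\le Ce^{\delta R}|\xi(R)|$ for large $R$. Otherwise there are $R_l\to\infty$ and unit vectors $v_l\in\cZ$ with $e^{\delta R_l}|\xi_l(R_l)|\to0$. By \eqref{pre}, $e^{\delta s}v_l$ is bounded in $H^2(0<s<R_l)$. A limit point of the $v_l$ is then a nonzero element of $\cZ\cap\cR$, which is impossible. The claim, \eqref{pre} and elliptic estimates give \eqref{Z1}.

For $s>0$ we have
\[
z(s)=e^{-s\sqrt A}z_0-\int_0^\infty G(s-s')\,(qv)(s')\,ds',
\]
where $G$ is \eqref{green}, extended by zero, and $\|z_0\|_2\le C|v|_\cZ$. By the claim and \eqref{Z1},
\[
\|z(R)\|_2+\|z'(R)\|_2\le C|\xi(R)|\Big(e^{-(\nu-\delta)R}+\int_0^\infty e^{-(\nu-\delta)|s-R|}\|q(s)\|_2\,ds\Big).
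\]
Now \eqref{Z2} follows from the Cauchy--Schwarz inequality, since $\nu-\delta>\delta$ and $\|q(s)\|_2^2\le C\gamma(s)$.
\end{proof}

\section{A Pr\"ufer reformulation}

Put $\tilde\eta(T)=\eta(T)+\sum_{j\le p}\gamma(T+c_j)$. This function is bounded, its integral over $[T,T+1]$ tends to zero, and it is integrable on $(0,\infty)$ if \eqref{L1} holds.

\begin{lemma}\label{pruefer}
For large $T$ we have $|\zeta^\pm(T)|\asymp|\xi(T)|$ on $\cZ$, and $U(T)$ is well defined. It satisfies $\overline UU=I$, $U^*U=I+O(\eta)$ and
\begin{equation}\label{ric}
U'=i(\bk U+U\bk)+\tfrac i2(I+U)Q(I+U)+O(\tilde\eta).
\end{equation}
Consequently any continuous branch $\Theta$ of $\arg\det U$ satisfies
\begin{equation}\label{phase}
\Theta'=2\kappa+\tfrac12\|Q(I+U)\|_{\rm HS}^2+O(\tilde\eta),
\end{equation}
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Project $\cL v=0$ on $\phi_1,\dots,\phi_p$ and use \eqref{Z1}. This gives
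\begin{equation}\label{yeq}
|y''(s)+\bk^2y(s)|\le C\gamma(s)e^{\delta|s-T|}|\xi(T)| .
\end{equation}
So $\zeta^\pm(T)$ changes by $O(\eta|\xi(T)|)$ when $y$ is replaced by the free function with the same Cauchy data at $T$. For a free function, $|\zeta^+|^2+|\zeta^-|^2\asymp|\xi(T)|^2$. Also $|\zeta^+|^2-|\zeta^-|^2=4\operatorname{Im}\langle y'(T),y(T)\rangle$, because each $\operatorname{Im}y_j'\overline{y_j}$ is constant. Green's formula on a ball gives $\operatorname{Im}\langle v'(T),v(T)\rangle=0$. By \eqref{Z2} we conclude that
\[
|\zeta^+|^2-|\zeta^-|^2=O(\eta|\xi|^2)\quad\text{on }\cZ .
\]
Hence $|\zeta^\pm|\asymp|\xi|$. By \eqref{Z1} the maps $v\mapsto\zeta^\pm(T)$ are injective, so they are isomorphisms onto $\C^p$. This defines $U$ and shows that $U^*U=I+O(\eta)$. For real $v$ we have $\zeta^-=\overline{\zeta^+}$, so $\overline UU=I$.

By \eqref{zeta} and \eqref{yeq},
\[
(\zeta^\pm)'=\pm i\bk\zeta^\pm\pm\tfrac i2Q(\zeta^++\zeta^-)+O(\tilde\eta|\zeta^-|).
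\]
Inserting this in $U'\zeta^-=(\zeta^+)'-U(\zeta^-)'$ gives \eqref{ric}. Finally $\Theta'=\operatorname{Im}\tr U^{-1}U'$ and $U^{-1}=U^*+O(\eta)$, which gives \eqref{phase}.
\end{proof}

Now let $T_l\to\infty$ be a sequence along which $U(T_l)$ converges to a matrix $U_\infty$, necessarily unitary. Every sequence tending to infinity has such a subsequence. Define $\zeta^\pm$ for free functions by \eqref{zeta}. Let $\Lambda$ be the $p$-dimensional space of free functions with $\zeta^+(0)=U_\infty\zeta^-(0)$, and put
\[
\mu(T)=\dim\{y\in\Lambda:\ y_j(T+c_j)=0\text{ for all }j\le p\}.
\]
Let $\cZ_l$ and $\cR_l$ consist of the translates $v(\cdot+T_l)$ of the elements of $\cZ$ and $\cR$.

\begin{lemma}\label{limit}
(i) If $\psi_l\in\cZ_l$ and the vectors $\xi(0)$ of the $\psi_l$ are bounded, then $|\psi_l|\le Ce^{\delta|s|}$ and a subsequence converges in $C^1_\loc$ to an element of $\Lambda$. Every element of $\Lambda$ is the limit of a full sequence of this kind.

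(ii) $U(T_l+T)$ converges locally uniformly to a real analytic unitary matrix $U_\Lambda(T)$, and $\dim\ker(U_\Lambda(T)-I)=\mu(T)$. The analytic branches of the arguments of its eigenvalues have positive derivative whenever they lie in $2\pi\Z$. In particular $\mu$ vanishes outside a discrete set.
\end{lemma}

\begin{proof}
The bound and the compactness in (i) follow from \eqref{Z1}. A limit has $z=0$ by \eqref{Z2}, is free by \eqref{yeq}, and satisfies $\zeta^+(0)=U_\infty\zeta^-(0)$. Given $y\in\Lambda$, choose $\psi_l$ with the same $\zeta^-(0)$ as $y$. Then $y$ is the only possible limit.

Applying this to a basis of $\Lambda$ proves the convergence in (ii), with $\zeta^+=U_\Lambda\zeta^-$ on $\Lambda$. By \eqref{zeta}, the kernel of $U_\Lambda(T)-I$ has dimension $\mu(T)$. The limit solves \eqref{ric} without the error term, so $U_\Lambda'=iU_\Lambda H$ with
\[
H=U_\Lambda^*\bk U_\Lambda+\bk+\tfrac12(I+U_\Lambda)^*Q(I+U_\Lambda).
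\]
By Rellich's theorem \cite[Chapter II]{Ka} there are analytic eigenvalues and unit eigenvectors $w$, and the derivative of the argument is $\langle Hw,w\rangle$. If $U_\Lambda w=w$, this equals $2\langle Dw,w\rangle>0$.
\end{proof}

\section{Approximate and true eigenfunctions}

We keep the sequence $T_l$ and the space $\Lambda$. Translation by $T_l$ is a multiple of a unitary dilation of $L^2(\R^d)$. It conjugates $e^{2T_l}L$ to
\[
L_l=e^{-2s}(\cL_0+q_l),\qquad q_l=q(\cdot+T_l).
\]
This is a Schr\"odinger operator whose potential is $O(r^{-2})$ uniformly in $l$. The $q_l$ are uniformly bounded and tend to zero in $L^1_\loc$.

The solutions of $-g''+(a_j+e^{2(s-T)})g=0$ which decay at $+\infty$ are the multiples of the Macdonald function $K_{\sqrt{a_j}}(e^{s-T})$. All others grow faster than exponentially. We use the following facts \cite[\S9.6]{AS}. For $j>p$,
\begin{equation}\label{Kclosed}
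K_{\nu_j}(e^s)>0,\qquad K_{\nu_j}(e^s)\sim2^{\nu_j-1}\Gamma(\nu_j)e^{-\nu_js}\quad(s\to-\infty).
\end{equation}
For $j\le p$,
\begin{equation}\label{Kopen}
K_{ik_j}(e^s)=\sigma_j(s)+O(|s|e^{2s})\quad(s\to-\infty),
\end{equation}
and this may be differentiated. Here $\sigma_j(s)=-|\Gamma(1+ik_j)|\,k_j^{-1}\sin k_j(s-c_j)$ for $j\le n$, and $\sigma_j(s)=-(s-c_j)$ for $n<j\le p$. The space
\[
\cE(T)=\Big\{\sum_{j\le p}b_jK_{ik_j}(e^{s-T})\phi_j:\ \sum_{j\le p}b_j\sigma_j(s-T)\phi_j\in\Lambda\Big\}\subset L^2(\R^d)
\]
therefore has dimension $\mu(T)$.

\begin{lemma}\label{quasi}
For fixed $T$ and $\epsilon>0$, and all large $l$, the operator $L_l$ has at least $\mu(T)$ eigenvalues within $\epsilon$ of $-e^{-2T}$.
\end{lemma}

\begin{proof}
Let $f\in\cE(T)$, and let $y\in\Lambda$ be the associated free function. Choose $\psi_l\to y$ as in Lemma~\ref{limit}, depending linearly on $y$. Let $\chi$ be a smooth cutoff equal to $1$ for $s\le-M$ and to $0$ for $s\ge1-M$, with derivatives bounded independently of the large number $M$. Then $g_l=\chi\psi_l+(1-\chi)f$ lies in $H^2(\R^d)$, and
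\[
(L_l+e^{-2T})g_l=e^{-2T}\chi\psi_l+e^{-2s}(1-\chi)q_lf-e^{-2s}[\partial_s^2,\chi](\psi_l-f).
\]
The first term has norm $O(e^{-(1-\delta)M})$, since $|\psi_l|\le Ce^{\delta|s|}$, and so does $g_l-f$. The second tends to zero as $l\to\infty$. By \eqref{Kopen}, the norm of the third has a limit which is $O(Me^{-M})$. Take $M$ large and then $l$ large. The $g_l$ then form a space of dimension $\mu(T)$ on which $\|(L_l+e^{-2T})g\|\le\epsilon\|g\|$. We may assume $\epsilon<e^{-2T}$, and the spectral theorem completes the proof.
\end{proof}

\begin{lemma}\label{compact}
Suppose $L_lv_l=-\alpha_lv_l$, $\|v_l\|=1$ and $\alpha_l\to e^{-2T}$. Then a subsequence of $v_l$ converges in $L^2(\R^d)$ to an element of $\cE(T)$.
\end{lemma}

\begin{proof}
The potential of $L_l$ exceeds $-\alpha_l/2$ outside a fixed ball. The usual Agmon estimate therefore gives
\begin{equation}\label{agmon}
\|e^{cr}v_l\|\le C
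\end{equation}
with $c>0$ and $C$ independent of $l$.

\emph{Decomposition.} The function $v=v_l(\cdot-T_l)$ is an eigenfunction of $L$ with eigenvalue $-\alpha_le^{-2T_l}$. By \eqref{agmon},
\[
\|Lv\|_{\cY_\delta}\le Ce^{-2T_l}\|(1+r)^{1-\delta}v\|\le Ce^{-\delta T_l}.
\]
Since $L:\cX_\delta\to\cY_\delta$ has closed range, $v$ is within $Ce^{-\delta T_l}$ of $\cN$ in $\cX_\delta$. Translating back, we get
\[
v_l=\psi_l+\rho_l+w_l,\qquad\psi_l\in\cZ_l,\quad\rho_l\in\cR_l,
\]
where
\begin{equation}\label{w}
\|e^{-\delta s}w_l\|_{H^2(s>-T_l)}\le C,\qquad\|1_{s<-M}w_l\|\le Ce^{-M}\quad(0\le M\le T_l).
\end{equation}

We claim that the length $B_l$ of the vector $\xi(0)$ of $\psi_l$ is bounded. If not, then along a subsequence $B_l\to\infty$ and $\psi_l/B_l$ converges to a nonzero $y\in\Lambda$. Since $v_l$ and $w_l$ are bounded in $L^2_\loc$, we get $\rho_l/B_l\to-y$ in $L^2_\loc$. By \eqref{res}, $e^{\delta s}y\in L^2(s>1)$. No nonzero free function has this property, so the claim holds.

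\emph{Limits.} Passing to a subsequence, we may assume that $v_l,\psi_l,w_l,\rho_l$ converge in $L^2_\loc(\R\times\Sp)$ to $f,y,w,\rho$. Here $y\in\Lambda$ and $e^{-\delta s}w\in L^2$. The function $f$ has $\|f\|\le1$ and solves $(\cL_0+e^{2(s-T)})f=0$. The function $\rho$ solves $\cL_0\rho=0$, and $e^{\delta s}\rho\in L^2(s>1)$ by \eqref{res}. Hence
\[
f=\sum_{j\ge1}b_jK_{\sqrt{a_j}}(e^{s-T})\phi_j,\qquad\rho=\sum_{j>p}\beta_je^{-\nu_js}\phi_j .
\]
Compare the components of $f=y+\rho+w$ as $s\to-\infty$. For $j\le p$, \eqref{Kopen} gives $y_j=b_j\sigma_j(\cdot-T)$. For $j>p$, \eqref{Kclosed} shows that $\beta_j$ is a positive multiple of $b_j$. Therefore
\[
J(M):=\iint_{s>-M}f\overline\rho\,e^{2s}\,ds\,d\omega
\]
is nonnegative and nondecreasing in $M$, and it is positive unless $b_j=0$ for all $j>p$.

\emph{Orthogonality.} We have $L_l\rho_l=0$, the function $\rho_l$ has at most polynomial growth in $r$, and $v_l$ decays exponentially. Green's formula gives $\alpha_l\iint v_l\overline{\rho_l}\,e^{2s}=0$. Split this integral at $s=-M$. The part over $s>-M$ tends to $J(M)$, by local convergence, \eqref{res} and \eqref{agmon}. In the other part write $\rho_l=v_l-(\psi_l+w_l)$. By Lemma~\ref{limit} and \eqref{w}, $\|1_{s<-M}(\psi_l+w_l)\|\le Ce^{-(1-\delta)M}$. We conclude that
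\[
\limsup_{l\to\infty}\|1_{s<-M}v_l\|^2+J(M)\le Ce^{-(1-\delta)M}.
\]
Let $M\to\infty$. Then $b_j=0$ for $j>p$, so $f\in\cE(T)$. Also no mass of $v_l$ escapes to $s=-\infty$. By \eqref{agmon} none escapes to $s=+\infty$, so $\|v_l-f\|\to0$.
\end{proof}

\begin{prop}\label{local}
Let $0\le b_l\to b$ and suppose $\mu(0)=\mu(b)=0$. Then for large $l$,
\[
N(e^{-2(T_l+b_l)})-N(e^{-2T_l})=\sum_{0<T<b}\mu(T).
\]
\end{prop}

\begin{proof}
The left side counts the eigenvalues $-e^{-2T}$ of $L_l$ with $0\le T<b_l$. By Lemma~\ref{quasi} it is eventually at least the right side. Suppose it were larger infinitely often. Apply Lemma~\ref{compact} to $1+\sum\mu(T)$ orthonormal eigenfunctions. Their limits are orthonormal and lie in the sum of the spaces $\cE(T)$, $0\le T\le b$, whose dimension is too small.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Suppose we are given normalized eigenfunctions with eigenvalues $-e^{-2T_l}\to0$. By Lemma~\ref{compact}, their rescalings have a subsequence converging in $L^2(\R^d)$ to a nonzero element of $\cE(0)$. If $p=0$ this is impossible, so $N$ is bounded. If $p\ge1$, it shows that the rescaled normalized eigenfunctions form a precompact subset of $L^2(\R^d)$. This gives the first assertion of (ii).

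\emph{Proof of (i).} The eigenvalues of $U(T)$ can be labelled continuously \cite[Chapter II]{Ka}. Choose continuous arguments $\theta_j$, and put $\Theta=\sum\theta_j$ and $F=\sum\lfloor\theta_j/2\pi\rfloor$. By Lemma~\ref{pruefer}, $U$ is Lipschitz and asymptotically unitary, so the $\theta_j$ are uniformly continuous. Call $T$ \emph{$\alpha$-regular} if every $\theta_j(T)$ has distance at least $\alpha$ from $2\pi\Z$. We need two facts.

(a) \emph{Given $b>0$, there is $\alpha>0$ such that every interval of length $b$ which lies sufficiently far out contains an $\alpha$-regular point.} Otherwise there are intervals $[T_l,T_l+b]$, $T_l\to\infty$, with no $1/l$-regular point. A limit $U_\Lambda$ then has the eigenvalue $1$ throughout $[0,b]$, contrary to Lemma~\ref{limit}.

(b) \emph{Given $\alpha>0$, the function $N(e^{-2T})-F(T)$ takes the same value at any two sufficiently large $\alpha$-regular points at distance at most $2$.} Otherwise take offending pairs $T_l$, $T_l+b_l$ with $T_l\to\infty$. We may assume that $b_l\to b\ge0$ and that $U(T_l)$ converges. Then $\mu(0)=\mu(b)=0$. Now $2\pi F$ is $\Theta$ minus the sum of the arguments of the eigenvalues taken in $[0,2\pi)$. So its increment depends continuously on the path of matrices, as long as the endpoints are regular. For large $l$, the increment $F(T_l+b_l)-F(T_l)$ therefore equals the corresponding increment for $U_\Lambda$ over $[0,b]$. This is $\sum_{0<T<b}\mu(T)$ by Lemma~\ref{limit}, and Proposition~\ref{local} gives a contradiction.

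By (a) and (b), for each small $\alpha$ the integer $N(e^{-2T})-F(T)$ is constant on the large $\alpha$-regular points. These sets are nested, so the constant does not depend on $\alpha$. We make it zero by adding a multiple of $2\pi$ to $\theta_1$. Given $\epsilon$, choose $b$ so that each $\theta_j$ varies by at most $2\pi\epsilon$ on intervals of length $b$. By (a), every large $T$ lies between two $\alpha$-regular points within distance $b$ of it. Since $N(e^{-2T})$ is nondecreasing, \eqref{osc} follows. In particular,
\begin{equation}\label{NTheta}
N(e^{-2T})=\Theta(T)/2\pi+O(1).
\end{equation}

\emph{End of the proof of (ii).} Let $p=n=1$ and $T_m=\frac12\log E_m^{-1}$. Applying \eqref{osc} on either side of $T_m$ gives $\Theta(T_m)=2\pi m+o(1)$. By \eqref{phase} with $Q=0$,
\[
\Theta(T_{m+1})-\Theta(T_m)=2k_1(T_{m+1}-T_m)+o(1+T_{m+1}-T_m).
\]
Hence $T_{m+1}-T_m\to\pi/k_1$.

\emph{Proof of (iii).} Let $A(s)=A+q_1(s)$. As in Lemma~\ref{apriori}, $q_1(s)\to0$ as a map from $H^2(\Sp)$ to $L^2(\Sp)$. So for large $s$ the operator $A(s)$ has exactly $n$ negative eigenvalues, enclosed by a fixed contour in the left half plane. On this contour the resolvent of $A(s)$ is uniformly bounded on $L^2$. It is therefore uniformly bounded on $L^\infty$ by elliptic estimates, and on $L^1$ by duality. Its derivative in $s$ thus has norm $O(\|q_1'\|_1)$ from $L^\infty$ to $L^1$. The same is true of the derivatives of the negative spectral projection $\Pi(s)$ and of $A(s)\Pi(s)$.

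Let $W_0:\C^n\to L^2(\Sp)$ send the standard basis to $\phi_1,\dots,\phi_n$, and put
\[
W(s)=\Pi(s)W_0\big(W_0^*\Pi(s)W_0\big)^{-1/2},\qquad\bk(s)=\big(-W^*A(s)W\big)^{1/2}.
\]
Then $W(s)$ is an isometry onto the range of $\Pi(s)$, is uniformly bounded into $L^\infty$, and tends to $W_0$. Also $\bk(s)\to\bk$. Both $\bk'(s)$ and $W'(s):\C^n\to L^1$ are $O(\|q_1'\|_1)$. For $v\in\cZ$ define
\[
\hat\zeta^\pm=\bk(s)^{-1/2}W^*v'\pm i\bk(s)^{1/2}W^*v .
\]
We have $v''=A(s)v+(q-q_1)v$ and $W^*A(s)v=-\bk(s)^2W^*v$. With \eqref{Z1}, this gives
\[
(\hat\zeta^\pm)'=\pm i\bk(s)\hat\zeta^\pm+O(e(s)|\xi(s)|).
\]
By \eqref{yeq}, $\zeta_j^\pm=e^{\pm ik_jc_j}\hat\zeta_j^\pm+o(|\xi|)$. So $\hat\zeta^+=\hat U\hat\zeta^-$ for an asymptotically unitary matrix $\hat U$, and $\det\hat U/\det U$ converges. As in Lemma~\ref{pruefer},
\[
(\arg\det\hat U)'=2\tr\bk(s)+O(e(s)).
\]
Integrating and using \eqref{NTheta} proves \eqref{weyl}. \qed

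\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $p\ge1$. Under \eqref{L1} the function $\tilde\eta$ is integrable. By \eqref{phase} and \eqref{NTheta},
\[
N(e^{-2T})-\frac{\kappa T}\pi=\frac1{4\pi}\int^T\|Q(I+U)\|_{\rm HS}^2+O(1).
\]
If the integral diverges, then $Q\ne0$ and the left side tends to $+\infty$. Otherwise \eqref{HM} holds.

In the latter case $Q(I+U)$ is square integrable. So is
\[
(I+U)Q=U\big(Q(I+U)\big)^*+O(\eta).
\]
By \eqref{ric}, the matrix $\tilde U=e^{-iT\bk}Ue^{-iT\bk}$ has an integrable derivative. It therefore converges to a unitary matrix $\tilde S$, which is symmetric because $\overline UU=I$. Since $Q(I+\tilde U)=Q(I+U)e^{-iT\bk}$ is square integrable, $Q\tilde S=-Q$. Thus $\tilde S=S\oplus(-I_{p-n})$, and
\[
U(T)=U_S(T)\oplus(-I_{p-n})+o(1),\qquad U_S(T)=e^{iT\bk_0}Se^{iT\bk_0},
\]
where $\bk_0=\diag(k_1,\dots,k_n)$.

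Let $\vartheta_1,\dots,\vartheta_n$ be analytic branches of the arguments of the eigenvalues of $U_S$. As in Lemma~\ref{limit}, $\vartheta_j'\ge2k_n>0$, and $\sum\vartheta_j-2\kappa T$ is constant. Modulo $2\pi$, and up to order and $o(1)$, the $\theta_j$ agree with $\vartheta_1,\dots,\vartheta_n,\pi,\dots,\pi$. The continuous function $\Theta-\sum\vartheta_j-(p-n)\pi$ therefore converges to $2\pi m_1$ for some $m_1\in\Z$. Put $F_S=\sum_{j\le n}\lfloor\vartheta_j/2\pi\rfloor$. Then \eqref{osc} and the lower bound on $\vartheta_j'$ give, for every $\epsilon>0$ and all large $T$,
\begin{equation}\label{sandwich}
F_S(T-\epsilon)\le N(e^{-2T})-m_1\le F_S(T+\epsilon).
\end{equation}
The function \eqref{sec} equals $\prod_j(1-e^{i\vartheta_j(\lambda/2)})$. So $F_S(T)$ differs by a constant from the number of $\lambda_m\le2T$, and \eqref{sandwich} gives \eqref{law}. The bound $n/2$ follows from \eqref{sandwich} and $|\lfloor a\rfloor-a+\frac12|\le\frac12$. If $n=1$, the $\lambda_m$ form an arithmetic progression with difference $2\pi/k_1$.
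\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Sufficiency is contained in Theorem~\ref{T1}. For necessity take $t=-\tau$. Then $q\le0$ is nondecreasing and $\gamma$ is nonincreasing for $s\ge0$. Let $q_1(s)=\int\varphi(h)q(s+h)\,dh$, where $\varphi\ge0$ is smooth, is supported in $[0,1]$ and has integral one. By monotonicity,
\[
e(s)\le C(\gamma(s)-\gamma(s+1)),
\]
which is integrable. Moreover $q_1(s)\le q(s+1)\le0$. So no eigenvalue of $A+q_1(s)$ exceeds the corresponding eigenvalue of $A$. As $|\phi_1|$ is bounded below by a positive constant, the lowest one is at most $a_1-c\gamma(s+1)$ with $c>0$. By \eqref{weyl},
\[
N(e^{-2T})\ge\frac{\kappa T}\pi+c'\int_0^T\gamma(s)\,ds-C,\qquad c'>0 .
\]
Hence \eqref{HM} forces $\int\gamma<\infty$.

(ii) We use bracketing at $r=1$ and separation of variables. The energy of $L$ on $r>1$ equals
\[
\int_0^\infty\big(\|v'\|_2^2+\langle(A+q)v,v\rangle\big)\,ds+\tfrac{d-2}2\|v(0)\|_2^2 .
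\]
Let $N_j^{\rm D}$ and $N_j^{\rm N}$ be the negative indices of the form
\[
\int_0^\infty|g'|^2+\big(a_j-\tau(e^s)+e^{2(s-T)}\big)|g|^2\,ds
\]
with and without the condition $g(0)=0$. Then $N(e^{-2T})\le C+\sum_jN_j^{\rm N}$ whenever $t\ge-\tau$, and $N(e^{-2T})\ge\sum_jN_j^{\rm D}$ when $t=-\tau$.

Let $j\le n$. The potential in this form is positive for $s>T+C_0$ with a fixed $C_0$. By Sturm's theorem, both indices equal $1/\pi$ times the increase of the Pr\"ufer angle on $[0,T+C_0]$, up to $O(1)$. That angle satisfies
\[
\vartheta'=k_j+k_j^{-1}\big(\tau(e^s)-e^{2(s-T)}\big)\sin^2\vartheta .
\]
So both indices are at least $k_jT/\pi-C$. They are at most $k_jT/\pi+C$ if $\int\tau(e^s)\,ds<\infty$.

If the solutions of $g''+\tau(e^s)g=0$ have infinitely many zeros, then $N_p^{\rm D}\to\infty$ as $T\to\infty$, because $a_p=0$. So \eqref{HM} fails for $t=-\tau$.

If they have finitely many zeros, then $\int\tau(e^s)\,ds<\infty$ by the Leighton--Wintner criterion (see \cite[Chapter XI]{Ha}), so \eqref{L1} holds. Also $N_j^{\rm N}$ is bounded uniformly in $T$ for each $j>n$, and vanishes once $a_j\ge\sup\tau$. Hence $N(e^{-2T})\le\kappa T/\pi+C$ whenever $|t|\le\tau$. Theorem~\ref{T1} now gives \eqref{HM}, and also \eqref{law} if $n\ge1$.
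\end{proof}

\section{Examples}

We begin with perturbations that decay too slowly for \eqref{HM}. Let $p=n\ge1$ and $t=B(\omega)(\log r)^{-\alpha}$ for large $r$, with $B$ bounded. For every $\alpha>0$, formula \eqref{weyl} holds with a bounded remainder if $q_1=q$ for large $s$. We have
\[
\tr(A+\epsilon B)_-^{1/2}=\kappa-\epsilon\beta/2+O(\epsilon^2),\qquad\beta=\sum_{j\le n}k_j^{-1}\langle B\phi_j,\phi_j\rangle .
\]
For $\alpha=1$, the first exponent not covered by \cite{HM}, this gives
\[
N(E)=\frac\kappa{2\pi}\log E^{-1}-\frac\beta{2\pi}\log\log E^{-1}+O(1).
\]

When variables separate, each negative eigenvalue of $A$ produces its own geometric sequence of eigenvalues. One might expect this picture to persist. The second example shows that it does not.

\begin{prop}
For every $d\ge2$ there is a smooth potential, equal to $r^{-2}P(\omega)$ for large $r$ and with $p=n=2$, such that no subsequence of $(E_m)$ is asymptotic to a geometric progression.
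\end{prop}

\begin{proof}
Let $P=-\epsilon\omega_1^2-c$ with $\epsilon>0$ small. First order perturbation theory gives $a_1<a_2<a_3$. So we can choose $c$ with $a_2<0<a_3$ and $k_1/k_2$ irrational. Let $V_0$ be smooth and equal to $r^{-2}P$ for $r\ge1$. We take $V_0\ge1$ in the unit ball outside a thin boundary layer, so that $\int_{r<1}|\nabla u|^2+V_0|u|^2$ is positive definite. An element of $\cR$ has the form $\sum_{j>2}\beta_je^{-\nu_js}\phi_j$ for $s\ge0$. By Green's formula its energy in the ball is $-\sum(\nu_j+\frac{d-2}2)|\beta_j|^2\le0$. Hence $\cR=0$, and $\Delta+V_0:\cX_\delta\to\cY_\delta$ is surjective.

Let $W$ range over small elements of a finite dimensional space of real functions in $C_c^\infty(\R^d)$. The two dimensional kernel of $\Delta+V_0+W$ in $\cX_\delta$ then depends smoothly on $W$. Outside a fixed ball its elements have free $y$, so $U(T)=e^{iT\bk}S_We^{iT\bk}$ exactly there, and $S_W$ is smooth in $W$. Let $u_\alpha^W$ be the solution with $\zeta^-=e^{-iT\bk}\alpha$. Green's formula gives
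\[
\langle S_W\alpha,S_0\alpha'\rangle-\langle\alpha,\alpha'\rangle=-2i\int Wu^W_\alpha\,\overline{u^0_{\alpha'}}\,dx .
\]
So the differential of $W\mapsto S_W$ at $0$ has the same rank as $W\mapsto(\int Wu_iu_j)_{i,j}$, where $u_1,u_2$ is a real basis of the kernel for $V_0$. The functions $u_1^2,u_1u_2,u_2^2$ are linearly independent. Indeed, a relation would factor over $\C$ and make a nonzero solution vanish on an open set, contrary to unique continuation. We can therefore arrange that the rank is $3$, which is the dimension of the manifold of symmetric unitary $2\times2$ matrices. The $S_W$ then cover an open subset of this manifold, and we fix $W$ so that $S=S_W$ has $0<|S_{11}|=|S_{22}|<1$.

The function \eqref{sec} is now
\[
f(\lambda)=1-S_{11}e^{ik_1\lambda}-S_{22}e^{ik_2\lambda}+(\det S)e^{i(k_1+k_2)\lambda}.
\]
Suppose $\log E_{m_l}^{-1}=a+lb+o(1)$ for some subsequence, with $b>0$. By \eqref{law},
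\[
f(a+lb)=1+C_1z_1^l+C_2z_2^l+C_3(z_1z_2)^l\to0,
\]
where $z_j=e^{ik_jb}$ and $0<|C_1|=|C_2|<|C_3|=1$. Averaging against $z^{-l}$ shows that for each $z$ on the unit circle, the coefficients of the terms with ratio $z$ sum to zero. Since $k_1/k_2$ is irrational, $z_1$ and $z_2$ are not both $\pm1$. If $z_1=1$, then $z_2\ne1$, and we get $1+C_1=0$, which is false. Likewise $z_2\ne1$. The constant term must then cancel the last, and the two middle terms must cancel each other. So $z_1z_2=1$ and $z_1=z_2$. This forces $z_1=z_2=\pm1$, a contradiction.
\end{proof}

\end{document}
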